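# Finite-amplitude precession of a vortex in a trapped Bose-Einstein condensate for all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Linn-Fetter trial function describes small oscillations of a vortex in a weakly interacting condensate. We prove that it describes the full three-dimensional Gross-Pitaevskii dynamics at finite amplitude and for all times. Its parameters obey the variational equations of motion with an error of second order in the coupling. At each finite amplitude the anomalous mode also continues to an exact precessing solution. This solution is the unique energy minimizer at its angular momentum, up to symmetries, and it is Lyapunov stable. The estimates are uniform in the trap asymmetry and rest on a quantitative stability inequality in the lowest Landau level.

## I. INTRODUCTION

Linn and Fetter [1] used a variational Lagrangian to study small displacements of a singly quantized vortex in a weakly interacting condensate. Besides two rigid dipole modes, they found an anomalous mode in which the vortex and the condensate circle in phase, with radii in the ratio 2:1. Its angular velocity is $1-\kappa$, where $\kappa=\gamma/(2\sqrt{2\pi})$ and $\gamma$ is the interaction parameter. The next order in $\gamma$ appears in Ref. [2].

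Finite amplitudes have been treated mostly within the lowest Landau level. Biasi, Bizoń, Craps and Evnin [3] found exact one-vortex solutions of that reduced equation, and Gérard, Germain and Thomann [4] proved orbital stability of the rigidly precessing ones within it. Averaging theorems [3,5], however, relate the reduced and full equations only for times of order $1/\gamma$. For the full equation, precessing vortices have been computed numerically [6] and constructed at small amplitude in two dimensions [7]. Nenciu, Shen and Sparber [8] proved stability of the *set* of minimizers at fixed angular momentum in superquadratic traps, without uniqueness.

Here we work with the full three-dimensional equation. A condensate prepared in any of the trial states stays close to the trial family forever. The explicit variational motion remains accurate for $t\ll\gamma^{-2}$, and individual exact precessing solutions are unique and stable.

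Section II constructs a conserved effective energy that controls the distance from the trial family. Section III derives the motion and the exact solutions, and Sec. IV collects the conclusions.

## II. EFFECTIVE ENERGY

### A. Model and trial functions

In the units of Ref. [1], with $w=x+iy$ and axial asymmetry $\lambda>0$,

$$i\partial_t\Psi=H_0\Psi+4\pi\gamma|\Psi|^2\Psi,\qquad H_0=\tfrac12(-\partial_x^2-\partial_y^2+|w|^2)+\tfrac\lambda2(-\partial_z^2+z^2). \tag{1}$$

Here $\gamma>0$ and $\|\Psi\|=1$. Data in the form domain $\Sigma$ of $H_0$ give unique global solutions [9]. They conserve the norm, the energy $E=\langle H_0\rangle+2\pi\gamma\int|\Psi|^4$, and $\ell=\langle L_z\rangle$. The small parameter is

$$\varepsilon=\kappa/\min(1,\lambda)\le1 .$$

Positive constants $C,c$ never depend on $\gamma$, $\lambda$ or $t$. They may depend on an amplitude cutoff $\ell_0$ where one is introduced.

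Let $A=\partial_w+\bar w/2$ and $B=\partial_{\bar w}+w/2$. Then $L_z=A^\dagger A-B^\dagger B$, and

$$K\equiv H_0-L_z-1-\tfrac\lambda2=2B^\dagger B+\tfrac\lambda2(-\partial_z^2+z^2-1)\ge0 .$$

The kernel of $K$, called the lowest level, consists of the functions $\pi^{-3/4}F(w)e^{-(|w|^2+z^2)/2}$ with $F$ entire. We identify such a function with $F$, so that $AF=F'$, $A^\dagger F=wF$ and $\|w^n\|^2=n!$. The projector onto this level is $\Pi$.

Distances are measured in the norm

$$\|h\|_\kappa^2=\|h\|^2+\|Ah\|^2+\langle h,Kh\rangle/\kappa ,$$

which is equivalent to the norm of $\Sigma$ and dominates $|\langle h,L_zh\rangle|$. If $\Pi u=u$ and $\Pi\chi=0$, then

$$\|u\|_p\le C\|u\|\quad(2\le p\le\infty),\qquad \|\chi\|_p\le C\sqrt\varepsilon\,\|\chi\|_\kappa\quad(2\le p\le6). \tag{2}$$

The first bound follows from $|F(w)|\le\|F\|e^{|w|^2/2}$. For the second, $K\ge\min(1,\lambda)$ off the lowest level, and $4B^\dagger B+2$ is a magnetic Laplacian. Thus $\chi$, its magnetic gradient and $\partial_z\chi$ all have norm at most $C\sqrt\varepsilon\|\chi\|_\kappa$. The diamagnetic and Sobolev inequalities give the claim.

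The trial function of Ref. [1] is

$$\Psi\propto(w-w_0)\exp\!\left[-\tfrac12(|w-w_1|^2+z^2)+i\,{\rm Re}(\bar\alpha w)\right]. \tag{3}$$

The dipole modes can be removed exactly [10]. If $\dot q=p$ and $\dot p=-q$, translation by $q(t)$ and a boost by $p(t)$, with a suitable phase, map solutions of Eq. (1) to solutions. Also, $\langle A\rangle$ and $\langle B\rangle$ evolve as $e^{-it}$. We call a state *centered* if both vanish.

Define the unitary magnetic translation $M_vF(w)=e^{\bar vw-|v|^2/2}F(w-v)$, for which $M_v^\dagger AM_v=A+\bar v$. Up to a phase, the centered trial functions are

$$U_\xi=M_v\frac{w-\xi}{\sqrt{1+|\xi|^2}},\qquad v=\frac{\xi}{1+|\xi|^2},\qquad \ell(U_\xi)=\frac1{(1+|\xi|^2)^2}. \tag{4}$$

Every function (3) is a translated and boosted $U_\xi$, with

$$w_1=q+\frac{\xi}{1+|\xi|^2},\qquad w_0=w_1+\xi,\qquad \alpha=p+\frac{i\xi}{1+|\xi|^2}. \tag{5}$$

Rotations act by $e^{-i\phi L_z}U_\xi=e^{-i\phi}U_{e^{i\phi}\xi}$.

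Let $\mathcal V$ be the compact set of all $e^{i\theta}U_\xi$ together with the unimodular constants, which are the vortex-free limits $\xi\to\infty$. We also need the complex manifold

$$\mathcal C=\{c_0(w-w_0)e^{c_1w}:c_0\neq0\}.$$

Its points are $\rho e^{i\theta}M_v(w-\xi)/\sqrt{1+|\xi|^2}$, and $(\rho,\theta,\xi,v)$ are smooth coordinates. The tangent space $T_V\mathcal C$ is $e^{c_1w}$ times the polynomials of degree at most two. It contains $V$, $AV$, $A^\dagger V$ and $L_zV$.

Finally, put $I(\Psi)=(2\pi)^{3/2}\int|\Psi|^4$. The effective energy is the conserved quantity

$$W(\Psi)=\frac{E-(1-\kappa)\ell-1-\lambda/2}{\kappa}-2=\frac{\langle K\rangle}\kappa+\ell+2I-2. \tag{6}$$

### B. The lowest level

That $W\ge0$ in the lowest level is known. It is the mean-field form of the linear yrast law [11]; see also Refs. [4,12]. We need a quantitative version that remains valid at the singular, vortex-free points of $\mathcal V$.

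**Proposition 1.** *In the lowest level, $W$ vanishes exactly on $\mathcal V$. If $\|F\|=1$ and $W(F)$ is below a universal constant, then $d={\rm dist}_\kappa(F,\mathcal V)$ obeys*

$$d^2\left(d^2+\ell(F)^{3/2}\right)\le C\,W(F). \tag{7}$$

*Proof.* **(i) Zeros.** Use the two-body variables $Y=(w'+w'')/\sqrt2$ and $X=(w'-w'')/\sqrt2$, and expand

$$F(w')F(w'')=\sum_{k\ge0}G_k(Y)\,X^{2k}/\sqrt{(2k)!}\,.$$

Direct integration gives $\|G_0\|^2=I(F)$. Taking the norms of $F\otimes F$ and of its $X$ derivative gives

$$\sum_k\|G_k\|^2=\|F\|^4,\qquad \sum_k2k\|G_k\|^2=\|F\|^2\|F'\|^2-|\langle F,F'\rangle|^2 .$$

Let $S$ multiply the $k$th term by $\sqrt{2k-2}$ for $k\ge2$ and annihilate the terms $k=0,1$. Then

$$D(F)\equiv\|F\|^2\|F'\|^2-|\langle F,F'\rangle|^2+2I(F)-2\|F\|^4=\|S(F\otimes F)\|^2. \tag{8}$$

The functional $D$ is invariant under $M_v$. For normalized $F$ we have $W=D+|\langle F,F'\rangle|^2$. Since $S^2$ is bounded by the total degree,

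$$\|S(f\otimes g+g\otimes f)\|\le C\|f\|_\kappa\|g\|_\kappa. \tag{9}$$

If $D(F)=0$, then $F(Y+X)F(Y-X)$ has degree at most two in $X$. Hence $F$ has finitely many zeros. By Hadamard's theorem it is a polynomial times $e^{c_2w^2+c_1w}$, and the degree condition forces $c_2=0$ and a polynomial of degree at most one. All such functions have $D=0$, and the normalized centered ones form $\mathcal V$.

Now suppose $W(F_n)\to0$. Then $\|F_n'\|$ is bounded, so a subsequence converges in $L^2$ and, by Eq. (2), in $L^4$. Lower semicontinuity puts the limit in $\mathcal V$. Since $\ell=W+2-2I$ also converges to its value at the limit, convergence holds in $\|\cdot\|_\kappa$. It therefore suffices to prove Eq. (7) near each point of $\mathcal V$.

**(ii) Near $U=e^{i\theta}U_\xi$.** The quadratic part of $D+|\langle F,F'\rangle|^2$ at $F=U+h$ has the two forms

$$\begin{aligned}Q_U(h)&=\|S(U\otimes h+h\otimes U)\|^2+|\langle U,h'\rangle+\langle h,U'\rangle|^2\\&=\|h'\|^2+(\ell(U)-4)\|h\|^2+2I_U(h)+\delta N(\delta\ell-2\delta N).\end{aligned}\tag{10}$$

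Here $I_U$ is the quadratic part of $I(U+h)$, $\delta N=2{\rm Re}\langle U,h\rangle$ and $\delta\ell=2{\rm Re}\langle L_zU,h\rangle$.

To find the kernel, write $U=c_0(w-w_0)e^{c_1w}$ and $h=e^{c_1w}g(w-w_0)$. The first square vanishes exactly when

$$(Y+X)g(Y-X)+(Y-X)g(Y+X)$$

has degree at most two in $X$. Homogeneous parts can be tested separately. For $g=w^n$ the degree is $n+1$ if $n$ is odd and $n$ if $n$ is even. Thus $g$ has degree at most two, which means $h\in T_U\mathcal C$. The second square removes the two translation directions. So the kernel of $Q_U$ is the real span of $U$ and the three tangent directions of $\mathcal V$.

By the second form in Eq. (10), $Q_U$ is $\|h\|_\kappa^2$ plus a compact form. Consequently,

$$Q_U(h)+\sum_j({\rm Re}\langle e_j,h\rangle)^2\ge c\|h\|_\kappa^2 \tag{11}$$

whenever the functionals ${\rm Re}\langle e_j,\cdot\rangle$ have no common nonzero null vector in that kernel. The constant is uniform over compact continuous families of such $U$ and $e_j$.

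Take $U$ to be the $L^2$-nearest point of $\mathcal V$ to $F$. Then $h$ is real-orthogonal to the tangent space of $\mathcal V$, and ${\rm Re}\langle U,h\rangle=-\|h\|^2/2$. Equation (11) gives $W(F)=Q_U(h)+O(\|h\|_\kappa^3)\ge cd^2$, which implies Eq. (7).

**(iii) Near a constant.** Let $v$ maximize $|F(v)|e^{-|v|^2/2}$. Then $v$ is small and

$$M_{-v}F=c_0(1+h),\qquad h=\sum_{n\ge2}h_nw^n ,$$

with $|c_0|$ near one and $\|h\|_\kappa$ small. Put $\omega=\sqrt{W(F)}$. By Eq. (8), the coefficients of $X^4$, $X^6$ and $X^4Y^2$ in $[1+h(Y+X)][1+h(Y-X)]$ are $O(\omega)$. They equal

$$a_1=2h_4+h_2^2,\qquad a_2=2h_6+2h_2h_4-h_3^2,\qquad a_3=30h_6-2h_2h_4+3h_3^2 .$$

Therefore

$$2(9h_3^2+8h_2^3)=a_3-15a_2+16h_2a_1=O(\omega). \tag{12}$$

We compare $1+h$ with the zero of $D$ given by

$$F_s=(1+sw)e^{-sw}=1-\tfrac12s^2w^2+\tfrac13s^3w^3+\cdots .$$

Choose $s^2=-2h_2$, with the sign that makes $|3h_3-s^3|\le|3h_3+s^3|$. The difference $k=1+h-F_s$ then starts with $k_3w^3$, where $k_3=h_3-s^3/3$. Since $9h_3^2+8h_2^3=(3h_3-s^3)(3h_3+s^3)$, Eq. (12) gives

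$$|k_3|\,(|k_3|+|s|^3)\le C\omega. \tag{13}$$

Expanding Eq. (8) about the constant $1$ gives

$$\|S(1\otimes k+k\otimes1)\|^2=\sum_{n\ge4}(n-4+2^{3-n})\,n!\,|k_n|^2\ge\tfrac1{10}\|k-k_3w^3\|_\kappa^2 .$$

On the other hand, $S(F_s\otimes F_s)=0$ and Eq. (9) bound the square root of the left side by $C\omega+C(|s|^2+\|k\|_\kappa)\|k\|_\kappa$. Absorbing the last term yields $\|k\|_\kappa\le C\delta$, where $\delta=\omega+|k_3|$.

The function $c_0M_vF_s$ is thus within $C\delta$ of $F$. Its norm is $1+O(\delta)$ and its value of $\langle A\rangle$ is $O(\delta)$. Normalizing and centering it gives $U\in\mathcal V$ with $\|F-U\|_\kappa\le C\delta$ and $\ell(U)\le C|s|^4$. Hence $d\le C\delta$ and $\ell(F)^{1/2}\le C(|s|^2+\delta)$. Using Eq. (13),

$$d\,(d+\ell^{3/4})\le C\delta(\delta+|s|^3)\le C\omega ,$$

which is Eq. (7). ∎

The power $d^4$ cannot be improved. For $F\propto1+\tau w^3$ we have $W=O(\tau^4)$. Near the constants, the cubic Taylor coefficient of a member of $\mathcal V$ is at most $C$ times the $3/2$ power of its quadratic coefficient in modulus, so $d\ge c|\tau|$.

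### C. All levels

**Proposition 2.** *Every normalized $\Psi\in\Sigma$ has $W(\Psi)\ge-C\varepsilon$. Write $u=\Pi\Psi$, $\chi=\Psi-u$ and*

$$\eta=\max(W(\Psi),0)+\varepsilon .$$

*If $\eta$ is below a universal constant, then*

$$\|\chi\|_\kappa^2\le C\eta,\qquad {\rm dist}_\kappa(\Psi,\mathcal V)^2\le\frac{C\eta}{\sqrt\eta+|\ell|^{3/2}}. \tag{14}$$

*Proof.* Since $B^\dagger B\le K/2$ and $\varepsilon\le1$,

$$\langle\chi,(K/\kappa+L_z)\chi\rangle\ge\tfrac14\|\chi\|_\kappa^2 .$$

Convexity and Eq. (2) give $I(\Psi)\ge I(u)-C\|\chi\|$. Write $u=\sqrt m\,F$, with $\|F\|=1$ and $m=1-\|\chi\|^2$. Then

$$W(\Psi)\ge\tfrac14\|\chi\|_\kappa^2+mW(F)-C\|\chi\|\ge\tfrac18\|\chi\|_\kappa^2+mW(F)-C\varepsilon .$$

This proves the lower bound. For small $\eta$ it also gives $\|\chi\|_\kappa^2+W(F)\le C\eta$, and hence $\ell(F)=\ell(\Psi)+O(\eta)$. Proposition 1 now yields Eq. (14). ∎

## III. FINITE-AMPLITUDE MODES

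### A. Motion of the trial parameters

**Theorem 1.** *(a) If a normalized solution of Eq. (1) has $\eta$ below a universal constant, then Eq. (14) holds at all times.*

*(b) Fix $\ell_0>0$. Suppose also that the solution is centered, that $\ell\ge\ell_0$, and that $\eta\le\eta_0(\ell_0)$. Then there are $C^1$ functions $\theta(t)$ and $\xi(t)$ such that, for all real $t$,*

$$\|\Psi(t)-e^{i\theta}U_\xi\|_\kappa\le C\sqrt\eta,\qquad (1+|\xi|^2)^{-2}=\ell+O(\eta), \tag{15}$$

$$\dot\xi=i(1-\kappa)\xi+O(\kappa\eta),\qquad \dot\theta=-\mu+O(\kappa\eta), \tag{16}$$

*where $\mu=2+\lambda/2+\kappa(3-\ell)$.*

*Proof.* Part (a) follows because $W$ and $\ell$ are conserved. For part (b) we use orthogonal modulation, as in soliton dynamics [13].

By part (a), $u=\Pi\Psi$ stays within $C\sqrt\eta$ of a compact part of $\mathcal C$. It therefore has a unique $L^2$-nearest point $V\in\mathcal C$, which is $C^1$ in time by the implicit function theorem. The remainder $h=u-V$ is orthogonal to the complex space $T_V\mathcal C$. The $L^2$ and $\kappa$ distances are locally equivalent on $\mathcal C$, so $\|h\|_\kappa\le C\sqrt\eta$.

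Equations (2) and (14) give $\|\chi\|_p\le C\sqrt{\varepsilon\eta}\le C\eta$ for $2\le p\le6$. Since $\Psi$ is centered,

$$\|u\|^2=1+O(\eta),\qquad \ell(u)=\ell+O(\eta),\qquad \beta\equiv\langle u,Au\rangle=-\langle\chi,A\chi\rangle=O(\eta). \tag{17}$$

The same estimates hold for $V$, because $h$ is orthogonal to $V$, $AV$, $A^\dagger V$ and $L_zV$. Thus $V=e^{i\theta}U_\xi+O(\eta)$, where $\theta$ and $\xi$ are the coordinates of $V$. This proves Eq. (15).

Next pass to $\Phi=e^{i(\mu-1+\kappa)t}e^{i(1-\kappa)tL_z}\Psi$, keeping the names $u,\chi,V,h$ for the transformed functions. With $\mathcal N(\Phi)=(2\pi)^{3/2}|\Phi|^2\Phi$, projection of Eq. (1) gives

$$i\dot u=\kappa\left[(L_z+\ell-4)u+4\Pi\mathcal N(\Phi)\right].$$

The gradient of $D$ with respect to $\bar u$ is

$$\mathcal G(u)=\|u\|^2L_zu+\ell(u)u-\bar\beta Au-\beta A^\dagger u+4\Pi\mathcal N(u)-4\|u\|^2u .$$

Let $T\in T_V\mathcal C$ have unit norm. The operators $L_z$, $A$ and $A^\dagger$ can be moved onto the smooth function $T$. Moreover,

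$$\|\mathcal N(\Phi)-\mathcal N(u)\|\le C(\|\chi\|+\|\chi\|_6^3)\le C\eta .$$

Equation (17) therefore gives $i\langle T,\dot u\rangle=\kappa\langle T,\mathcal G(u)\rangle+O(\kappa\eta)$.

Differentiating Eq. (8), we find

$$\langle T,\mathcal G(u)\rangle=\langle S(u\otimes T+T\otimes u),\,S(u\otimes u)\rangle .$$

Both factors vanish at $u=V$, so by Eq. (9) each is $O(\|h\|_\kappa)$. Hence $\langle T,\dot u\rangle=O(\kappa\eta)$.

Finally, differentiate the relations $\langle T_j,u-V\rangle=0$, where $T_j=w^je^{c_1w}$ and $j=0,1,2$:

$$\langle T_j,\dot V\rangle=\langle T_j,\dot u\rangle+\langle\dot T_j,h\rangle .$$

Since $\dot V$ is tangent and $\|\dot T_j\|\le C\|\dot V\|$, this gives $\|\dot V\|\le C\kappa\eta+C\sqrt\eta\,\|\dot V\|$. Thus $\|\dot V\|\le C\kappa\eta$. Returning to the laboratory frame yields Eq. (16). ∎

For a condensate prepared in any trial state (3), removal of the dipole motion leaves $W=0$ and $\eta=\varepsilon$. The solution then stays within $C\varepsilon^{1/4}$ of the trial family forever, uniformly in the amplitude. For $\ell\ge\ell_0$ this distance improves to $C\sqrt\varepsilon$. If $\Psi(0)=U_{\xi_0}$, integration of Eq. (16) gives

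$$\left\|\Psi(t)-e^{-i\mu t}U_{\xi_0e^{i(1-\kappa)t}}\right\|_\kappa\le C\left(\sqrt\varepsilon+\kappa\varepsilon|t|\right). \tag{18}$$

The comparison function is the solution of Ref. [3]. At fixed $\lambda$, Eq. (18) extends its validity from $t\sim\gamma^{-1}$ to all $t\ll\gamma^{-2}$. The error $O(\gamma^2)$ in Eq. (16) has the order of the known frequency correction [2].

Equation (5) gives the physical picture. The center of mass $q$ carries the two dipole modes. Relative to it, the vortex and the Gaussian envelope circle in phase, with radii in the ratio $(2+|\xi|^2):1$. Linearizing in $\xi$ recovers the three modes of Ref. [1].

### B. Exact precession

**Theorem 2.** *Fix $0<\ell_0<1/2$. There is $\varepsilon_0>0$ such that the following hold for $\varepsilon\le\varepsilon_0$ and every $\ell_*\in[\ell_0,1-\ell_0]$.*

*(a) Among normalized states with $\ell=\ell_*$, the energy has a minimizer $\Psi_*$, unique up to phase and rotation. It is centered and lies within $C\sqrt\varepsilon$ of some $e^{i\theta}U_\xi$ with $\ell(U_\xi)=\ell_*$.*

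*(b) Up to a phase, $\Psi_*$ rotates rigidly under Eq. (1), with angular velocity $\Omega_*=1-\kappa+O(\kappa\varepsilon)$.*

*(c) Let $\mathcal O$ be the orbit of $\Psi_*$ under phases and rotations. Every normalized solution that starts within a distance $c$ of $\mathcal O$ obeys*

$$\sup_t\,{\rm dist}_\kappa(\Psi(t),\mathcal O)\le C\,{\rm dist}_\kappa(\Psi(0),\mathcal O).$$

*Proof.* **Existence.** In a harmonic trap $\ell$ is not weakly continuous, so we replace the constraint by a penalty:

$$P(\Psi)=W(\Psi)+\tfrac12|\ell(\Psi)-\ell_*| .$$

This is the maximum of two smooth functionals whose quadratic parts are $K/\kappa+(1\pm\frac12)L_z$. Both dominate $c(K/\kappa+A^\dagger A)$. Thus $P$ is coercive and weakly lower semicontinuous on the normalized states. The embedding $\Sigma\subset L^2\cap L^4$ is compact, so $P$ has a minimizer $\Psi_*$.

Let $U=U_\xi$, with $\xi>0$ and $\ell(U)=\ell_*$. Then $P(\Psi_*)\le P(U)=0$. Proposition 2 shows that $\Psi_*$ has $\eta=\varepsilon$ and $\ell(\Psi_*)=\ell_*+O(\varepsilon)$.

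At the minimum, a convex combination of the two smooth functionals is stationary:

$$[K/\kappa+(1+\sigma)L_z]\Psi_*+4\mathcal N(\Psi_*)=\nu\Psi_* . \tag{19}$$

Here $|\sigma|\le\frac12$, with equality if $\ell(\Psi_*)\ne\ell_*$. Hence $\Psi_*$ rotates rigidly with $\Omega_*=1-\kappa(1+\sigma)$.

Because $\Omega_*\ne\pm1$, the exact evolution of $\langle A\rangle$ and $\langle B\rangle$ forces both to vanish. Theorem 1(b) therefore applies. For a rigid rotation $\dot\xi=i\Omega_*\xi$, and $|\xi|$ is bounded away from zero. Equation (16) gives $\sigma=O(\varepsilon)$, which proves (b).

It follows that $\ell(\Psi_*)=\ell_*$ exactly. The minimizers of $P$ are thus precisely the constrained energy minimizers, and Eq. (15) gives the distance stated in (a). Pairing Eq. (19) with $\Psi_*$, and using $W=O(\varepsilon)$ and $\langle K\rangle/\kappa=O(\varepsilon)$, gives $\nu=4-\ell_*+O(\varepsilon)$.

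**Coercivity.** We use the energy-momentum method [14]. Consider any normalized $\Psi$ with $P(\Psi)\le\eta_1$. Below, $o(1)$ denotes quantities that tend to zero with $\eta_1$ and $\varepsilon$, uniformly in $\lambda$ and $\ell_*$.

By Proposition 2, $\Psi$ is within $o(1)$ of the orbit of $U$. Adjust the phases and orientations of $\Psi$ and $\Psi_*$ so that $U$ is the $L^2$-nearest point of that orbit to each. For $h=\Psi-\Psi_*$ we then have $\|h\|_\kappa=o(1)$ and

$$\begin{gathered}{\rm Re}\langle iU,h\rangle={\rm Re}\langle iL_zU,h\rangle=0,\qquad {\rm Re}\langle U,h\rangle=o(1)\|h\|_\kappa,\\ 2{\rm Re}\langle L_zU,h\rangle=\ell(\Psi)-\ell_*+o(1)\|h\|_\kappa .\end{gathered}\tag{20}$$

The last two relations come from expanding $\|\Psi\|^2$ and $\ell(\Psi)$ about $\Psi_*$.

Put $\Lambda=W+\sigma\ell$. Equation (19) gives

$$\Lambda(\Psi)-\Lambda(\Psi_*)=\langle h,[K/\kappa+(1+\sigma)L_z-\nu]h\rangle+2I_{\Psi_*}(h)+O(\|h\|_\kappa^3). \tag{21}$$

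Split $h=h_0+h_1$, where $h_0=\Pi h$. By Eq. (2), $\|h_1\|+\|h_1\|_4=o(1)\|h\|_\kappa$ and $\|\Psi_*-U\|_4=o(1)$. Using Eqs. (10) and (20), the right side of Eq. (21) becomes

$$Q_U(h_0)+\langle h_1,(K/\kappa+L_z)h_1\rangle+o(1)\|h\|_\kappa^2 .$$

The kernel of $Q_U$ is spanned by $U$, $iU$, $iL_zU$ and $\partial_{|\xi|}U$. Suppose that a vector in it is real-orthogonal to $U$, $L_zU$, $iU$ and $iL_zU$.

- Orthogonality to $U$ removes its $U$ component.
- Orthogonality to $L_zU$ removes its $\partial_{|\xi|}U$ component, because $\partial_{|\xi|}\ell\ne0$.
- The remaining two conditions force it to vanish.

Equation (11) therefore applies to these four vectors. With Eq. (20) it gives, for small $\eta_1$ and $\varepsilon$,

$$\Lambda(\Psi)-\Lambda(\Psi_*)+C[\ell(\Psi)-\ell_*]^2\ge c\|h\|_\kappa^2. \tag{22}$$

If $\Psi$ is another constrained minimizer, the left side vanishes. This proves uniqueness.

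If instead $\Psi(0)$ is at a small distance $\delta$ from $\mathcal O$, then $P\le C\delta\le\eta_1$ and $|\ell-\ell_*|\le C\delta$. The expansion (21) about its nearest point on $\mathcal O$ gives $\Lambda-\Lambda(\Psi_*)\le C\delta^2$. Since $P$, $\Lambda$ and $\ell$ are conserved, Eq. (22) proves (c). ∎

At fixed $\lambda$, interior elliptic estimates for Eq. (19) show that $\Psi_*\to U$ in $C^1$ on compact sets as $\gamma\to0$, after alignment. The zero of $U$ is transversal. Hence, in any fixed finite cylinder around the line $w=w_0$ and for small $\gamma$, the exact solution contains just one vortex line, which tends to $w=w_0$.

## IV. CONCLUSION

At weak coupling, the variational picture of Ref. [1] holds at finite amplitude for the full three-dimensional Gross-Pitaevskii equation. The wave function never leaves a small neighborhood of the trial family. Its parameters follow the dipole and anomalous motions, with a second-order error in their rates. At every fixed angular momentum strictly between zero and one, the anomalous mode continues to an exact, stable precession that uniquely minimizes the energy up to symmetries.

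These results require $\gamma\ll\min(1,\lambda)$, and the constants have not been evaluated. Only Theorem 1(a) is uniform as the vortex recedes to infinity, and additional zeros in the far tail are not excluded. Intermediate and strong coupling are not covered.

## REFERENCES

[1] M. Linn and A. L. Fetter, Phys. Rev. A **61**, 063603 (2000).

[2] M. Linn and A. L. Fetter, Phys. Rev. A **60**, 4910 (1999).

[3] A. Biasi, P. Bizoń, B. Craps, and O. Evnin, Phys. Rev. A **96**, 053615 (2017).

[4] P. Gérard, P. Germain, and L. Thomann, Arch. Ration. Mech. Anal. **231**, 1073 (2019).

[5] R. L. Frank, F. Méhats, and C. Sparber, arXiv:1611.01574.

[6] S. Komineas, N. R. Cooper, and N. Papanicolaou, cond-mat/0508562.

[7] D. E. Pelinovsky and P. G. Kevrekidis, Appl. Math. Res. Express **2013**, 127 (2013).

[8] I. Nenciu, X. Shen, and C. Sparber, arXiv:2303.02236.

[9] T. Cazenave, *Semilinear Schrödinger Equations* (AMS, Providence, 2003), Chap. 9.

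[10] J. F. Dobson, Phys. Rev. Lett. **73**, 2244 (1994).

[11] G. F. Bertsch and T. Papenbrock, Phys. Rev. Lett. **83**, 5412 (1999); R. A. Smith and N. K. Wilkin, Phys. Rev. A **62**, 061602 (2000); M. S. Hussein and O. K. Vorov, Phys. Rev. A **65**, 035603 (2002).

[12] V. Schwinte, arXiv:2303.03902.

[13] J. Fröhlich, S. Gustafson, B. L. G. Jonsson, and I. M. Sigal, Commun. Math. Phys. **250**, 613 (2004).

[14] M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal. **94**, 308 (1990).
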